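\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\mad}{mad}
\newcommand{\pc}[1]{packing $(1^2,2^{#1})$-coloring}

\title{The exact density threshold for packing $(1^2,2^k)$-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{\pc{k}} splits the vertices of a graph into two independent sets and $k$ sets whose vertices are pairwise at distance at least $3$. Choi and Liu proved that maximum average degree less than $\frac{14}{5}$ guarantees such a coloring with $k=12$. We determine the optimal bound for every $k$: maximum average degree less than $3-\frac{k+3}{2k^2+3k+3}$ suffices, and equality does not. Moreover, the two independent sets can be chosen so that their union induces a forest.

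In particular, the number $12$ can be replaced by $3$, but not by $2$. It follows that every planar graph with girth at least $7$ has a \pc{3} and a star $6$-coloring. We also construct a planar graph with girth $7$ for which the forest version fails when $k=2$.

\medskip\noindent\emph{Keywords}: packing coloring; maximum average degree; planar graph; star coloring; potential method
\end{abstract}

\section{Introduction}

Graphs are finite and simple, unless we call them multigraphs. We write $d(v)$, $N(v)$, and $N[v]$ for the degree, neighborhood, and closed neighborhood of a vertex $v$, and put $d_X(v)=|N(v)\cap X|$. A \emph{$d$-vertex} has degree $d$, and a \emph{$d^+$-vertex} has degree at least $d$. The largest average degree of a subgraph of $G$ is denoted $\mad(G)$.

A set of vertices is \emph{$2$-independent} if no two of its members are within distance $2$. A \emph{\pc{k}} partitions $V(G)$ into two independent sets (the \emph{$1$-colors}) and $k$ $2$-independent sets (the \emph{$2$-colors}). An \emph{$FI^k$-partition} divides $V(G)$ into a set inducing a forest and $k$ $2$-independent sets. Parts may be empty. As forests are bipartite, an $FI^k$-partition yields a \pc{k}.

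\subsection{Graphs with bounded maximum average degree}

Brandt, Ferrara, Kumbhat, Loeb, Stolee, and Yancey~\cite{BFKLSY} proved that every graph $G$ with $\mad(G)<\frac52$ has an $FI^1$-partition, and that this is sharp. Choi and Park~\cite{CP} obtained an $FI^2$-partition when $\mad(G)\le\frac83$. Choi and Liu~\cite{CL} proved that $\mad(G)<\frac{14}{5}$ guarantees a \pc{12}. Later work has addressed complexity and extremal questions~\cite{D}, subcubic graphs~\cite{HLW}, and planar graphs with maximum degree four~\cite{LXZ}. We know of no earlier improvement on the number $12$.

We find the exact threshold for all $k$. Let
\[
\theta_k=3-\frac{k+3}{2k^2+3k+3},\qquad\text{so that}\qquad
\theta_1=\tfrac52,\quad \theta_2=\tfrac{46}{17},\quad \theta_3=\tfrac{14}{5},\quad \theta_{12}=\tfrac{322}{109}.
\]

\begin{thm}\label{main}
Let $k\ge1$. Every graph $G$ with $\mad(G)<\theta_k$ has an $FI^k$-partition, and hence a \pc{k}. There is a graph $G$ with $\mad(G)=\theta_k$ that has no \pc{k}.
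\end{thm}

The case $k=1$ is the theorem of Brandt et al. The cases $k=2$ and $k=3$ give the optimal form of the theorem of Choi and Liu.

\begin{cor}
If $\mad(G)<\frac{14}{5}$, then $G$ has a \pc{3}. The number of $2$-colors cannot be decreased, and the bound $\frac{14}{5}$ cannot be increased.
\end{cor}

\subsection{Planar graphs}

By Euler's formula, planar graphs with girth at least $7$ have maximum average degree below $\frac{14}{5}$.

\begin{cor}\label{planar}
Every planar graph with girth at least $7$ has an $FI^3$-partition, and hence a \pc{3}.
\end{cor}

The first assertion is best possible, by Example~\ref{ex:planar}.

Choi and Liu asked, for $k\le11$, for the least girth $g_k$ that forces a planar graph to have a \pc{k}. They showed that $g_k\ge7$ for all $k$ and that $g_1\ge8$. Corollary~\ref{planar} therefore gives $g_k=7$ for every $k\ge3$. It also shows that $f_7(2)$, the least $k$ that works for all planar graphs with girth at least $7$, is $2$ or $3$. We do not decide between these two values.

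A \emph{star coloring} is a proper coloring with no $2$-colored path on four vertices. Forests have star $3$-colorings, and each $2$-independent set costs one more color, as observed by Albertson et al.~\cite{ACKKR}. This gives the next corollary. Its planar case improves the bound of $7$ colors due to K\"undgen and Timmons~\cite{KT}.

\begin{cor}
If $\mad(G)<\theta_k$, then $G$ has a star $(k+3)$-coloring. In particular, every planar graph with girth at least $7$ has a star $6$-coloring.
\end{cor}

Section~\ref{sec:ex} contains the two sharpness constructions. Section~\ref{sec:proof} proves Theorem~\ref{main} in a weighted form, using a potential function, reducible configurations, and discharging. The last section lists what remains open.

\section{Examples}\label{sec:ex}

Both examples rest on the fact that a closed neighborhood meets a $2$-independent set at most once.

\begin{example}\label{ex:mad}
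Start with a star $K_{1,k}$ with center $c$. Obtain $E_k$ by attaching $k+1$ pendant triangles at $c$ and $k$ pendant triangles at each leaf.
\end{example}

For $k=2$ this graph is assembled from the forcing gadgets of Choi and Park~\cite{CP}, and we believe that the value $\frac{46}{17}$ already occurs among their tightness bounds.

Consider a \pc{k} of $E_k$. Each triangle contains a vertex with a $2$-color, so $c$ has a $2$-color, as otherwise $k+1$ of its neighbors would. For the same reason every leaf of the star then has a $2$-color. Now $N[c]$ contains $k+1$ vertices with $2$-colors, which is impossible.

The graph $E_k$ has $a=3k^2+4k+3$ edges and $b=2k^2+3k+3$ vertices, and $2a/b=\theta_k$. Attaching a triangle changes $a|V|-b|E|$ by $-(k+3)$, while attaching only part of one does not decrease it. Attaching a leaf with its $k$ triangles changes it by $-2k$. So this quantity is at least $a-(k+1)(k+3)-2k^2=0$ on every connected subgraph, and $\mad(E_k)=\theta_k$.

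\begin{example}\label{ex:planar}
Draw four internally disjoint paths $ux_iy_iz_iv$, $0\le i\le3$, in this order. For each $i\in\{1,2,3\}$, draw a new path $w_1\cdots w_7$ in the face between paths $i-1$ and $i$, and add paths of length $3$, called \emph{spokes}, as follows:
\begin{gather*}
w_1\to u,\qquad w_1,w_2,w_3\to x_{i-1},\qquad w_3,\dots,w_7\to z_{i-1},\\
w_7\to v,\qquad w_1,\dots,w_5\to x_i,\qquad w_5,w_6,w_7\to z_i.
\end{gather*}
Call the result $B(u,v)$. Let $L(u,v)$ consist of six copies of $B(u,v)$ sharing only $u$ and $v$. Obtain $P$ from five disjoint copies of $L(u,v)$ by adding one vertex adjacent to all copies of $u$ and another adjacent to all copies of $v$.
\end{example}

The graph $P$ is planar. A cycle without spokes has length at least $8$. Any other cycle uses at least two spokes, and no two spokes have the same pair of ends. Thus $P$ has girth $7$.

Suppose $P$ has an $FI^2$-partition with forest $F$, and let $X=V(P)\setminus F$. Every closed neighborhood contains at most two vertices of $X$, so some copy of $L(u,v)$ has $u,v\in F$. At most four of its six copies of $B(u,v)$ contain a vertex of $X$ adjacent to $u$ or $v$, and at most one contains a $u,v$-path within $F$. Fix a remaining copy. In it, all $x_i,z_i$ are in $F$ and all $y_i$ are in $X$.

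Call a spoke \emph{blocked} if its internal vertex farther from $w_1\cdots w_7$ is in $X$. Consider one path $W=w_1\cdots w_7$. It has $18$ spokes: three at each vertex of odd index and two at each other vertex. Let $Y=X\cap V(W)$, and let $W[Y]$ and $W-Y$ have $c$ and $c'$ components, respectively.
\begin{itemize}
\item Each component of $W[Y]$ has at most two vertices, so at most $2|Y|+c$ spokes start in $Y$.
\item At most $c'$ spokes lie entirely in $F$, since two at the same component of $W-Y$ would give a cycle or a $u,v$-path within $F$.
\item Every other unblocked spoke gives a vertex of $W-Y$ a neighbor in $X$. As $c+c'-1$ edges join $Y$ to $W-Y$, there are at most $2(7-|Y|)-(c+c'-1)$ such spokes.
\end{itemize}
These bounds sum to $15$, so at least three spokes of $W$ are blocked. The three paths $W$ thus have nine blocked spokes, all ending at the eight vertices $x_i,z_i$. Each of these vertices is also adjacent to $y_i\in X$, so one of them has three neighbors in $X$. Hence $P$ has no $FI^2$-partition.

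\section{Proof of Theorem~\ref{main}}\label{sec:proof}

By Example~\ref{ex:mad} and~\cite{BFKLSY}, it remains to find $FI^k$-partitions for $k\ge2$. We use the potential method of Kostochka and Yancey~\cite{KY}. Replacing a precolored set by two roots follows~\cite{BFKLSY}. Our vertex weights stand for pendant gadgets like those of~\cite{CP}; see~\cite{CY} for a similar use of weights.

Fix $k\ge2$ and put
\[
\tau=k+3,\quad \sigma=2k,\quad \alpha=\min\{\tau,\sigma\},\quad \gamma=\tfrac12(k^2+2k+3),
\]
\[
a=(k+1)\tau+k\sigma=6\gamma-2\tau,\qquad b=\tau+(k+1)\sigma=4\gamma-\tau .
\]
These $a$ and $b$ are the numbers used for Example~\ref{ex:mad}. We will use freely that
\[
2b-a=2\gamma,\quad 3b-2a=\tau,\quad (k+1)\tau=2\gamma+\sigma,\quad \max\{\tau,\sigma\}<\gamma,\quad \max\{\tau,\sigma\}\le2\alpha .
\]

A \emph{weighted graph} has integers $0\le p(v)\le k+1$ and $0\le q(v)\le k$ at each vertex $v$. A vertex is \emph{full} if both weights are maximum. The \emph{potential} of a vertex and of a vertex set are
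\[
\rho(v)=\tau p(v)+\sigma q(v),\qquad \rho(S)=\sum_{v\in S}\rho(v)-b\,|E(G[S])| .
\]
A weighted graph is \emph{admissible} if every nonempty vertex set has positive potential.

Call a multigraph $J$ \emph{good} if, for every orientation and every labeling $\lambda:E(J)\to\mathbb Z_k$, there is $c:V(J)\to\mathbb Z_k$ with $c(y)-c(x)\ne\lambda(e)$ for each edge $e$ directed from $x$ to $y$. This is the group colorability of~\cite{JLPT}. Subgraphs of good multigraphs are good, and the following hold.
\begin{itemize}
\item[(J1)] If $J-w$ is good and $w$ has degree less than $k$, then $J$ is good.
\item[(J2)] If $J-w$ is the disjoint union of two good multigraphs and $w$ has fewer than $k$ edges to each, then $J$ is good.
\item[(J3)] If $J[A]$ is good, and so is the multigraph $J/A$ obtained by identifying $A$ and deleting loops, then $J$ is good.
\end{itemize}
Indeed, (J1) is greedy coloring. For (J2), color each side together with $w$, and translate one coloring so that they agree at $w$. For (J3), direct the edges leaving $A$ away from $A$, and take a coloring $c$ of $J[A]$. Add $c(x)$ to the label of each edge leaving $A$ at $x$, color $J/A$, and translate so that the identified vertex gets $0$.

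For $X\subseteq V(G)$, a \emph{conflict} is a path of length $1$ or $2$ in $G$ with both ends in $X$. Let $J(X)$ be the multigraph on $X$ with one edge for each conflict. A partition $(F,X)$ of $V(G)$ is \emph{valid} if
\begin{itemize}
\item[(V1)] $G[F]$ is a forest,
\item[(V2)] $J(X)$ is good, and
\item[(V3)] $d_X(v)<p(v)$ for all $v\in F$, and $d_X(v)<q(v)$ for all $v\in X$.
\end{itemize}

\begin{thm}\label{weighted}
Every admissible weighted graph has a valid partition.
\end{thm}

If $\mad(G)<\theta_k=2a/b$, then making all vertices full gives an admissible graph. Applying (V2) with all labels $0$ splits $X$ into $k$ $2$-independent sets. So Theorem~\ref{weighted} implies Theorem~\ref{main}.

Suppose Theorem~\ref{weighted} fails. An isolated vertex can always be placed in one of the parts. Among counterexamples without isolated vertices, choose $G$ with the fewest edges and, subject to that, the \emph{most} vertices. Then $G$ is connected, and each of its proper induced subgraphs has a valid partition.

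Given a partition, two vertices (possibly equal) are \emph{linked} if they lie in the same component of the subgraph induced by $F$. A vertex $y$ \emph{has room} if (V3) would hold at $y$ with one more neighbor in $X$. In that case $|N[y]\cap X|\le k-1$. The number of conflicts with end $w\in X$ is
\[
\sum_{y\in N(w)}\bigl|(N[y]\cap X)\setminus\{w\}\bigr| .
\]
Whenever we put a vertex into $X$, we verify (V2) by this count and (J1), unless we say otherwise. Moving a vertex from $X$ to $F$ creates no conflict.

\subsection{Sets of Small Potential}

Let $H$ be an induced subgraph of $G$, and let $S\subseteq V(H)$ be such that no vertex of $H-S$ has two neighbors in $S$. For a valid partition $\varphi$ of $G[S]$, form $H/\varphi$ from $H-S$ as follows. Add a \emph{root} $r_F$ with $(p,q)=(1,0)$ and a \emph{root} $r_X$ with $(p,q)=(0,1)$. Replace each edge $sw$ of $H$ with $s\in S$ and $w\notin S$ by $r_Fw$ or $r_Xw$, according to the part containing $s$. Discard isolated roots.

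Let $W\subseteq V(H/\varphi)$, let $T=W\cap V(H)$, and let $R$ be the set of roots that lie in $W$ or have a neighbor in $T$. Since $b>\max\{\tau,\sigma\}$, the potential of $W$ in $H/\varphi$ is at least
\begin{equation}\label{eq:root}
\rho(S\cup T)-\rho(S)+\rho(R).
\end{equation}
If $R=\emptyset$, it is just $\rho(T)$.

\begin{lemma}\label{lift}
A valid partition of $H/\varphi$ combines with $\varphi$ to a valid partition of $H$ in which no vertex of $S$ has a neighbor in $X\setminus S$. If $r_X$ was discarded, then no conflict has exactly one end in $S$.
\end{lemma}
\begin{proof}
The weights force $r_F\in F$ and $r_X\in X$, and they put all neighbors of the roots in $F$. So (V3) holds. A cycle within $F$ meeting both $S$ and its complement would give a cycle through $r_F$, so (V1) holds. A conflict with both ends in $S$ lies in $G[S]$, and one with no end in $S$ avoids $S$. A conflict with one end in $S$ has the form $swy$ with $w,y\notin S$, and corresponds to $r_Xwy$. Thus (J3) with $A=X\cap S$ gives (V2).
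\end{proof}

\begin{lemma}\label{gap}
Let $S\subsetneq V(G)$ span an edge. Then $\rho(S)>\alpha$. If $\rho(S)\le2\alpha$, then for every valid partition $\varphi$ of $G[S]$, the value $\rho(S)$ exceeds the total potential of the roots of $G/\varphi$.
\end{lemma}
\begin{proof}
Assume $\rho(S)\le2\alpha$. No vertex $w\notin S$ has two neighbors in $S$, as otherwise $\rho(S\cup\{w\})\le2\alpha-2\gamma<0$. The graph $G/\varphi$ has fewer edges than $G$, and it has no valid partition by Lemma~\ref{lift}. So it is not admissible, and \eqref{eq:root} gives $T$ and $R\ne\emptyset$ with
\[
0<\rho(S\cup T)\le\rho(S)-\rho(R).
\]
This proves the first assertion for all $S$. Since $\rho(S\cup T)\le\alpha$, that assertion forces $S\cup T=V(G)$. Hence $R$ contains every root.
\end{proof}

An \emph{anchor} is a vertex of $G$ with $(p,q)=(1,0)$.

\begin{lemma}\label{room}
Let $H$ be an induced subgraph of $G$, and let $x\in V(H)$ be a non-anchor with a neighbor outside $H$.
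\begin{itemize}
\item[(a)] If $x\in F$ in some valid partition of $H$, then $\rho(S)>\tau$ whenever $x\in S\subseteq V(H)$.
\item[(b)] $H$ has a valid partition in which $x$ is in $X$ or has room.
\end{itemize}
\end{lemma}
\begin{proof}
In (a) we have $p(x)\ge1$, so $\rho(x)>\tau$. This handles sets spanning no edge, and Lemma~\ref{gap} handles the others. For (b), we may assume that (a) applies. Then $H$ stays admissible when $p(x)$ is decreased by $1$, and a valid partition of the result is as required.
\end{proof}

Two further observations will be used together. First, let $S$ have minimum potential among the subsets of $V(H)$ containing a given vertex. Then $G[S]$ is connected, no vertex of $H-S$ has two neighbors in $S$, and $H/\varphi$ is admissible by \eqref{eq:root}.

Second, a \emph{tether} between $y$ and $y'$ is a new path $yww'y'$ with $w,w'$ full (a triangle if $y=y'$). Adding $w$, $w'$, or both to a set lowers its potential by at most $\tau$, and only if the set contains $y$ and $y'$. Suppose that in a valid partition $y$ and $y'$ are linked without using the tether. Then $w$ or $w'$ is in $X$, so $y$ or $y'$ has room once the tether is deleted. If $y=r_F$, then $w\in F$, so it is $y'$ that has room.

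\subsection{Reducible Configurations}

Lemmas~\ref{leaf}--\ref{zero} are weighted counterparts of reductions in~\cite{CL,CP}.

\begin{lemma}\label{leaf}
$G$ has no $1$-vertex.
\end{lemma}
\begin{proof}
Let $v$ be a $1$-vertex with neighbor $x$. If $p(v)\ge2$, add $v$ to $F$ in a valid partition of $G-v$. Otherwise change the weights of $x$ in $G-v$ as follows, never going below $0$. If $p(v)=0$, decrease $p(x)$ by $1$. If $q(v)\ge2$, decrease $q(x)$ by $1$; if $q(v)\le1$, set $q(x)=0$.

A set $S$ containing $x$ loses at most $(1-p(v))\tau+(k+1-q(v))\sigma=b-\rho(v)$, so its new potential is at least $\rho(S\cup\{v\})>0$. Take a valid partition. If $x\in F$ and $p(v)=1$, add $v$ to $F$. Otherwise $x$ has room and $d_X(v)<q(v)$, so add $v$ to $X$.
\end{proof}

\begin{lemma}\label{thread}
Let $u$ be a $2$-vertex with $p(u)\ge2$, $q(u)\ge1$, and no anchor neighbor. Then every $2$-vertex $w$ adjacent to $u$ has $p(w)\le1$.
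\end{lemma}
\begin{proof}
Suppose $p(w)\ge2$. Let $z$ and $y$ be the other neighbors of $u$ and $w$, respectively. Apply Lemma~\ref{room}(b) to $z$ in $G-\{u,w\}$, and add $w$ to $F$. Add $u$ to $X$ if $y,z\in F$, and to $F$ otherwise. The result is a valid partition of $G$.
\end{proof}

A vertex is \emph{thin} if it is a $2$-vertex with $p\ge3$, $q\ge1$, and no anchor neighbor. All other vertices are \emph{thick}. By Lemma~\ref{thread}, no two thin vertices are adjacent. A thick vertex $v$ has \emph{type $[s,t]$} if it has $s$ thick and $t$ thin neighbors. The \emph{far end} of a thin neighbor of $v$ is its neighbor other than $v$.

\begin{lemma}\label{zero}
A vertex $v$ of type $[0,t]$ has $\rho(v)\le t\gamma$.
\end{lemma}
\begin{proof}
Suppose $\rho(v)>t\gamma$. Let $u_1,\dots,u_t$ be the neighbors of $v$, with far ends $z_1,\dots,z_t$, and let $H=G-N[v]$. If $q(v)=0$, then $\rho(v)\le2\gamma+\sigma<3\gamma$, so $t=2$ and $p(v)\ge2$, contrary to Lemma~\ref{thread}. So $q(v)\ge1$.

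Take any valid partition of $H$, add all $u_i$ to $F$, and let $j$ be the number of indices with $z_i\in X$. As $v$ cannot be added to $X$, we have $t\ge j\ge k$. Then $\rho(v)>k\sigma$, so $p(v)\ge1$. As $v$ cannot be added to $F$, two of the $z_i$ are linked. Hence $t\ge k+2$. Since $t\gamma<a$, this forces $k=2$ and $t=4$, and $v$ is full. Now $\tau=5$, $2\gamma=11$, and $a=23$.

In every valid partition of $H$, then, there are two indices $i$ whose far ends are linked, and the other two far ends are in $X$. Neither linked $z_i$ has room, for otherwise we could put $u_i$ in $X$ and the rest of $N[v]$ in $F$.

A subset of $V(H)$ containing $z_i$ for three indices has potential greater than $33-23=10$. For four indices the potential is greater than $21$. As $\rho(A\cup B)\le\rho(A)+\rho(B)$, we may assume by symmetry that every subset of $V(H)$ containing $z_1$ and $z_2$ has potential greater than $10$.

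Call $z_i$ \emph{active} if it is in $F$ in some valid partition of $H$. Decrease $p$ by $1$ at each active vertex of $\{z_1,z_2\}$. If $z_3$ and $z_4$ are both active, tether them. The preceding bounds and Lemma~\ref{room}(a) show that the result is admissible. It has fewer edges than $G$. Its valid partition restricts to one of $H$ in which a linked $z_i$ has room, a contradiction.
\end{proof}

\begin{lemma}\label{bothX}
Let $v$ be a $3$-vertex with $p(v)\ge3$, and let $u$ be a thin neighbor with far end $z$. Then $G-u$ has a valid partition with $v,z\in X$.
\end{lemma}
\begin{proof}
Suppose not, and let $H=G-u$. Since $u$ cannot be added to $F$, the vertices $v$ and $z$ are linked in every valid partition of $H$. In particular $d_X(v)\le1$ and $v$ has room. Since $u$ cannot be added to $X$,
\begin{equation}\label{eq:z}
\text{if $z$ has room, then $d_X(z)=k-1$ and $d_X(v)=1$.}
\end{equation}
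By Lemma~\ref{room}(b), $z$ has room in some valid partition of $H$, so $p(z)=k+1$. Let $S$ have minimum potential among the subsets of $V(H)$ containing $z$, and let $\varphi$ be the restriction of that partition to $S$. By \eqref{eq:z}, decreasing $p(z)$ by $2$ destroys the admissibility of $H$, so $\rho(S)\le2\tau$. Hence $S$ spans an edge. Also $v\notin S$, as otherwise $\rho(S\cup\{u\})<0$.

The graph $H/\varphi$ has a valid partition, and each one yields a valid partition of $H$ in which $z$ has room. The root $r_F$ is present, since $v$ and $z$ are linked. So is $r_X$, since otherwise Lemma~\ref{lift} and (J2) let us add $u$ to $X$. If $k\ge3$, then $\alpha=\tau$, and Lemma~\ref{gap} gives $\rho(S)>\tau+\sigma\ge2\tau$, a contradiction.

So $k=2$, $\tau=5$, $\sigma=4$, and $p(v)=3$. Obtain $G'$ from $H/\varphi$ by setting $p(v)=2$ and tethering $r_F$ to $v$. To check admissibility, we need only consider sets containing $v$. With $T,R$ as in \eqref{eq:root} and $U=S\cup T\cup\{u\}$, we have $\rho(S\cup T)\ge\rho(U)+11$. So such a set has potential at least
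\[
\rho(U)+11-10+\rho(R)-5-5\varepsilon,
\]
where $\varepsilon=1$ if $r_F\in R$ and $\varepsilon=0$ otherwise. If $U\ne V(G)$, this is at least $\rho(U)-4>0$ by Lemma~\ref{gap}. If $U=V(G)$, then $\rho(R)=9$ and it equals $\rho(U)>0$.

Moreover, $G'$ has at most as many edges as $G$. If equality holds, then $|S|=2$, and $G'$ has more vertices than $G$ and no isolated vertex. So $G'$ has a valid partition. In the resulting partition of $H$, the vertex $v$ is linked to $z$. By the tether, $v$ has room even with $p(v)=2$. Thus $d_X(v)=0$, contrary to \eqref{eq:z}.
\end{proof}

\begin{lemma}\label{onetwo}
A vertex $v$ of type $[1,2]$ has $p(v)\le2$ or $q(v)\le1$.
\end{lemma}
\begin{proof}
Suppose not. Let $x$ be the thick neighbor of $v$, and let $u_1,u_2$ be its thin neighbors, with far ends $z_1,z_2$. Put $K=\{v,u_1,u_2\}$ and $H=G-K$.

Consider a valid partition of $H$ in which $x$ has room. We cannot add $K$ to $F$, so two of $x,z_1,z_2$ are linked. We also cannot add one vertex of $K$ to $X$ and the others to $F$. It follows that
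\begin{equation}\label{eq:x}
\text{$d_X(x)=k-1$, one $z_i$ is in $X$, and the other is linked to $x$ and has no room.}
\end{equation}
For each $i$, Lemma~\ref{bothX} gives a valid partition of $G-u_i$ with $v,z_i\in X$. In its restriction $\varphi_i$ to $H$, the vertex $x$ has room. So $p(x)=k+1$ by \eqref{eq:x}.

Among the subsets of $V(H)$ containing $x$, choose $S$ of minimum potential and, subject to that, maximal. By \eqref{eq:x}, decreasing $p(x)$ by $2$ and $q(x)$ by $1$ (if positive) destroys the admissibility of $H$. So $\rho(S)\le2\tau+\sigma<\rho(x)$, and $S$ spans an edge. Every $A\subseteq V(H)$ containing $x,z_1,z_2$ satisfies
\begin{equation}\label{eq:K}
\rho(A)\ge\rho(A\cup K)+5b-3a=\rho(A\cup K)+2\gamma+\tau .
\end{equation}
Hence we may assume $z_2\notin S$. Let $\varphi$ be the restriction of $\varphi_1$ to $S$.

The graph $H/\varphi$ has a valid partition, and each one yields a valid partition of $H$ in which $x$ has room. The far end linked to $x$ lies outside $S$, because $\varphi_1$ puts $z_1$ in $X$. So $r_F$ is present. If $z_1\notin S$, then $r_X$ is present as well, since otherwise (J2) lets us add $v$ to $X$ and $u_1,u_2$ to $F$.

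Obtain $G'$ from $H/\varphi$ by tethering $r_F$ to each $z_i$ outside $S$. A set containing $r_F$ and exactly one tethered $z_i$ has potential at least $\rho(S\cup T)-\rho(S)$, which is positive by the maximality of $S$. For a set containing $r_F$, $z_1$, and $z_2$, put $U=S\cup T\cup K$. By \eqref{eq:root} and \eqref{eq:K}, its potential is at least
\[
\rho(U)+\rho(R)+2\gamma-3\tau-\sigma .
\]
If $U=V(G)$, this is positive because $\rho(R)=\tau+\sigma$. Otherwise it exceeds $\alpha+2\gamma-2\tau-\sigma>0$ by Lemma~\ref{gap}. So $G'$ is admissible.

As before, $G'$ has at most as many edges as $G$, and in case of equality it has more vertices and no isolated vertex. So $G'$ has a valid partition. In the resulting partition of $H$, both $x$ and the far end linked to $x$ have room, contrary to \eqref{eq:x}.
\end{proof}

\begin{lemma}\label{oneodd}
Let $k\ge4$. Let $v$ have $q(v)\ge2$, and suppose that $v$ has type $[1,1]$, or has type $[1,3]$ and $p(v)\ge2$. Let its thick neighbor $x$ have degree $d$ and $s$ thick neighbors. Then $\rho(x)\le d\gamma+s\tau$. Moreover, if $k=4$ and $v$ has type $[1,1]$, then $x$ is not a full vertex of type $[2,2]$.
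\end{lemma}
\begin{proof}
Suppose that one of the conclusions fails. Then $x$ is not an anchor. If the inequality fails, then $(6-d)\gamma>(s+2)\tau$. This gives $d\le5$, and $d\le4$ when $k\le5$. When $k=d=4$, it gives $s=1$ and $\rho(x)>61$, so $x$ is full. Thus either $d<k$, or $k=d=4$ and $x$ is full of type $[1,3]$ or $[2,2]$, the latter only if $v$ has type $[1,1]$.

Delete $v$ and its thin neighbors to obtain $H$. Among the valid partitions of $H$ in which $x$ is in $X$ or has room, choose one with $|X|$ minimum. Add the thin neighbors of $v$ to $F$, and let $j$ of them have their far end in $X$. If $j\ge2$, then, since $v$ cannot be added to $F$, we have $j=2$ and $x$ is linked to the third thin neighbor.

\textbf{Case 1:} $x\in X$. Here $j\le1$. As $v$ cannot be added to $X$, either $q(x)=d_X(x)+1$ or $d_X(x)+2\ge k$. By the minimality of $X$, all thin neighbors of $x$ are in $F$, so $d_X(x)\le s-1$ and $q(x)\le s+1$. Again by minimality, $x$ cannot be moved to $F$ and have room there. So either $p(x)\le d_X(x)+1\le s$, or $x$ has two neighbors in $F\cap V(H)$.

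Note that $\gamma\ge\frac32\sigma$. In the first case $\rho(x)\le s\tau+(s+1)\sigma\le s\tau+d\gamma$. In the second case $d\ge3$ and $d_X(x)+2\le d-1<k$, so $q(x)\le d-2$ and $\rho(x)\le2\gamma+(d-1)\sigma\le d\gamma+\tau$. Either way $x$ satisfies the inequality and is not full, a contradiction.

\textbf{Case 2:} $x\in F$. As $v$ cannot be added to $X$, we have $k\le d_X(x)+j\le d$. So $k=d=4$ and $d_X(x)=4-j$. If $x$ has type $[1,3]$, move $x$ to $X$ and its thin neighbors to $F$. If $x$ has type $[2,2]$, then $j=1$ and all neighbors of $x$ other than $v$ are in $X$; move a thin one to $F$. Both changes give a valid partition of $H$ that contradicts the minimality of $X$.
\end{proof}

Call a vertex $y$ \emph{loose} if $p(y)\ge d(y)$ and $q(y)\ge d(y)-1$. Thin vertices are loose, and so are full vertices of degree at most $k+1$.

\begin{lemma}\label{swap}
Let $v$ be a $3$-vertex with $p(v)\ge3$ and neighbors $u,x_1,x_2$, where $u$ is thin. There are integers $m_1,m_2\ge0$ with
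\[
m_1+m_2\ge k-1\qquad\text{and}\qquad m_i+2\le\min\{d(x_i),p(x_i)\}
\]
such that the following hold for each $i$.
\begin{itemize}
\item[(a)] If $m_i=d(x_i)-2$ and all vertices of $N[x_i]\setminus\{v\}$ are loose, then
\[
\sum_{y\in N(x_i)\setminus\{v\}}(d(y)-2)\ge k .
\]
\item[(b)] If $k\ge3$ and $x_i$ has type $[1,3]$, then $q(x_i)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Take the partition from Lemma~\ref{bothX}; it shows that $q(v)\ge1$. Move $v$ to $F$ and add $u$ to $F$. Now (V2) and (V3) hold in $G$, so $G[F]$ has a cycle $C$. This cycle is unique and contains $x_1vx_2$. Moreover, $u,x_1,x_2$ have room. Keep moving vertices from $X$ to $F$ as long as this preserves (V3) and creates no new cycle. Then put $m_i=d_X(x_i)$. The upper bounds on $m_i$ hold, and $d_X(v)=0$. Moving $v$ to $X$ would satisfy (V1) and (V3), with at most $m_1+m_2+1$ conflicts at $v$. Hence $m_1+m_2\ge k-1$.

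For (a), every neighbor $y$ of $x_i$ lies on $C$ or in $X$. If $y\in X$, then $y$ has a neighbor in $F$ other than $x_i$, since otherwise it could still be moved to $F$. Move $x_i$ to $X$, which destroys $C$. While some neighbor of $x_i$ in $X$ has exactly one neighbor in $F$, move it to $F$. This creates no cycle. At the end, $N[y]$ contains at least two vertices of $F$ for every $y\in N(x_i)\setminus\{v\}$. Since $y$ is loose, (V3) holds at $y$. Also $y$ contributes at most $d(y)-2$ conflicts at $x_i$, and $v$ contributes none. Finally, (V3) holds at $v$ and at $x_i$. As the partition is not valid, the inequality follows.

For (b), suppose $q(x_i)\ge1$. Move $x_i$ to $X$ and its thin neighbors to $F$. The thin neighbor on $C$ has its far end in $F$, so $x_i$ has at most two conflicts. The partition is valid, a contradiction.
\end{proof}

\begin{cor}\label{big}
If $y$ has type $[1,2]$ and $p(y)\ge3$, then its thick neighbor is a $(k+1)^+$-vertex.
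\end{cor}

\subsection{Discharging}

Give each vertex $v$ the initial charge $\frac b2d(v)-\rho(v)$. The total is $-\rho(V(G))<0$. We will move charge so that no vertex ends with negative charge. The first two rules are as follows.

\begin{description}
\item[Rule 1:] Every anchor sends $a-b$ to each neighbor.
\item[Rule 2:] Every vertex sends $\frac12(a-b)$ to each thin neighbor.
\end{description}

Thin vertices now have nonnegative charge. An anchor of degree $d$ has no thin neighbor and keeps at least $\frac\tau2d-\tau\ge0$.

Let $v$ be any other vertex, of type $[s,t]$ and with $n$ anchor neighbors. Put $\delta(v)=a-\rho(v)+n(a-b)$. Either $\delta(v)=0$ and $v$ is full, or $\delta(v)\ge\alpha$. The current charge of $v$ is
\[
\mu(v)=\tfrac b2s+\gamma t-a+\delta(v)=(2s+t-6)\gamma+(4-s)\tfrac\tau2+\delta(v).
\]
Call $v$ \emph{poor} if $\mu(v)<0$. This requires $2s+t\le5$, and $s\ge1$ by Lemma~\ref{zero}. If $p(v)\le2$, then $\rho(v)\le b+\tau-\sigma$, and if $q(v)\le1$, then $\rho(v)\le2\gamma+2\sigma$. Both bounds are at most $\frac b2+2\gamma$. So a poor $3^+$-vertex has $p\ge3$ and $q\ge2$, and by Lemma~\ref{onetwo} it does not have type $[1,2]$. A vertex of type $[1,1]$ has $p\le1$ by Lemma~\ref{thread}. This leaves four types:
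\[
\begin{array}{c|cccc}
\text{type}&[1,1]&[1,3]&[2,1]&[2,0]\\ \hline
-\mu\text{ is at most}&\gamma-\sigma-\frac\tau2&\gamma-\frac32\tau&\gamma-\tau&a-b
\end{array}
\]
These bounds ignore Rule 1 and are at most $a-b=2\gamma-\tau$, so no poor vertex has an anchor neighbor. We record some further facts about poor vertices.
\begin{itemize}
\item Types $[1,1]$ and $[1,3]$ occur only if $k\ge4$. These vertices need at most $\gamma-\frac32\tau$ and satisfy the hypotheses of Lemma~\ref{oneodd}.
\item A poor vertex of type $[2,0]$ has $\rho>b$ and is not thin. This forces $k=2$, $p=q=2$, and $\mu=-1$.
\item Poor vertices of types $[2,1]$ and $[2,0]$ are loose.
\end{itemize}
Apply the remaining rules in order.

\begin{description}
\item[Rule 3:] Every poor vertex of type $[1,1]$ or $[1,3]$ takes $\gamma-\frac32\tau$ from its thick neighbor.
\item[Rule 4:] Every thick vertex that is not poor divides its remaining charge equally among its poor neighbors of types $[2,1]$ and $[2,0]$, if there are any.
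\item[Rule 5:] If $k\le3$, every poor vertex with positive charge after Rule 4 sends that charge to its poor neighbor, if it has one. (It has at most one, since it received charge under Rule 4.)
\end{description}

For a thick non-anchor $x$ of degree $d$ with $s\ge1$ thick neighbors, put
\begin{equation}\label{eq:pi}
\pi(x)=\frac{\mu(x)}s=\gamma-\frac\tau2-\frac{(6-d)\gamma-2\tau-\delta(x)}{s}\ \ge\ \gamma-\frac\tau2-\frac{\rho(x)-d\gamma}{s}.
\end{equation}
If $x$ pays under Rule 3, then $\pi(x)\ge\gamma-\frac32\tau$ by Lemma~\ref{oneodd}. So vertices that are not poor keep nonnegative charge, and each share sent by $x$ under Rule 4 is at least $\pi(x)$. Only poor vertices of types $[2,1]$ and $[2,0]$ remain.

When $k\ge3$, a neighbor $x$ of a poor vertex of type $[2,1]$ satisfies the following, by \eqref{eq:pi}.
\begin{itemize}
\item[(i)] If $d\ge6$ or $x$ has type $[1,3]$, then $\pi(x)\ge\gamma-\frac\tau2$. In the latter case we use Lemma~\ref{swap}(b), which gives $\rho(x)<4\gamma$.
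\item[(ii)] If $d=5$, then $\pi(x)\ge\min\{\gamma-\frac\tau2,\frac32\tau\}$.
\item[(iii)] If $d=4$ and $s=2,3,4$, then $\mu(x)-\delta(x)$ equals $\tau$, $\gamma+\frac\tau2$, $2\gamma$, respectively. So $\pi(x)\ge\frac\tau2$.
\end{itemize}

Let $v$ be a poor vertex of type $[2,1]$, and take $x_i,m_i$ from Lemma~\ref{swap}. We show that $v$ receives at least $\nu=\gamma-\tau$. If $k\ge3$, a neighbor as in (i) suffices, so we assume there is none. If $3\le k\le5$, the same holds for (ii).

\medskip
\textbf{Case 1:} $k\ge6$. Since $k+3\le d(x_1)+d(x_2)\le10$, we have $k\le7$. If $k=6$, then $v$ receives at least $13.5+4.5>16.5=\nu$. If $k=7$, it receives at least $15+15>23=\nu$.

\medskip
\textbf{Case 2:} $k=5$, so $\gamma=19$, $\tau=8$, and $\nu=11$. Both $x_i$ are $4$-vertices with $m_i=2$. Suppose $x_i$ sends less than $5.5$ to $v$. By (iii), it is full of type $[2,2]$, and its other thick neighbor $y$ is poor. As $\pi(x_i)<7=\gamma-\frac32\tau$, the vertex $y$ has type $[2,1]$. This contradicts Lemma~\ref{swap}(a).

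\medskip
\textbf{Case 3:} $k=4$, so $\gamma=13.5$, $\tau=7$, and $\nu=6.5$. Each payment under Rule 3 is $3$. Some $x_i$ is a $4$-vertex with $m_i=2$. Suppose it sends less than $6.5$ to $v$. By (iii), it is full, and it has type $[3,1]$ with $\mu=17$ or type $[2,2]$ with $\mu=7$.

In the first case all three thick neighbors of $x_i$ are poor of type $[2,1]$, as otherwise $v$ would receive at least $(17-3)/2$. In the second case the other thick neighbor $y$ is poor, and it does not have type $[1,1]$ by Lemma~\ref{oneodd}. So $y$ has type $[2,1]$, or it has type $[1,3]$ and $\delta(y)<3$, which makes it full. In every case the vertices of $N[x_i]\setminus\{v\}$ are loose and the sum in Lemma~\ref{swap}(a) is at most $2$, a contradiction.

\medskip
\textbf{Case 4:} $k=3$, so $\gamma=9$, $\tau=\sigma=6$, and $\nu=3$. The poor vertices are exactly those of type $[2,1]$ with $\delta=0$. A $4$-vertex sends at least $3$ to $v$ by (iii). So we may assume that both $x_i$ are $3$-vertices. Then $m_i=1$ and $p(x_i)\ge3$, and $x_i$ does not have type $[1,2]$ by Corollary~\ref{big}. We show that each $x_i$ sends at least $\frac32$ to $v$.

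If $\delta(x_i)\ge6$, this follows from \eqref{eq:pi}. If $x_i$ has type $[3,0]$ and $\delta(x_i)=0$, then $\mu(x_i)=3$, and Lemma~\ref{swap}(a) shows that $x_i$ has at most two poor neighbors.

Otherwise $x_i$ is poor. Let $y$ be its other thick neighbor. By Lemma~\ref{swap}(a), $y$ is a $5^+$-vertex or is not loose. If $d(y)\ge4$, then (i)--(iii) give $\pi(y)\ge6$. If $d(y)\le3$, then Lemma~\ref{swap} applied to $x_i$ gives $d(y)=3$ and $p(y)\ge3$. Then $q(y)\le1$, so $\delta(y)\ge12$, and $y$ does not have type $[1,2]$ by Corollary~\ref{big}. Hence $\pi(y)\ge\frac92$. In either case $x_i$ passes at least $\frac32$ to $v$ under Rule 5.

\medskip
\textbf{Case 5:} $k=2$, so $\gamma=5.5$, $\tau=5$, $\sigma=4$, and $\nu=\frac12$. Call a vertex \emph{special} if it has type $[1,2]$ and $p=3$. For $d=2,3,4$, formula \eqref{eq:pi} reads
\[
\pi=3-\frac{12-\delta}{s},\qquad \pi=3-\frac{6.5-\delta}{s},\qquad \pi=3-\frac{1-\delta}{s},
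\]
and $\pi\ge3$ for $d\ge5$. A $2$-vertex that is not loose has $\delta\ge8$, and $\delta\ge10$ if $s=1$. Consequently, a thick non-anchor with $s\ge1$ that is not poor satisfies:
\begin{itemize}
\item $\pi\ge\frac12$ if it is a $3^+$-vertex;
\item $\pi\ge1$ if it is a $4^+$-vertex, or if it is neither loose nor special.
\end{itemize}

Some $x_i$ has $m_i\ge1$, and so is a $3^+$-vertex. If it is not poor, it sends at least $\frac12$ to $v$. Otherwise it has type $[2,1]$. By Lemma~\ref{swap}(a), its other thick neighbor $y$ is a $4^+$-vertex or is not loose, so $y$ is not poor. If $y$ were special, then Lemma~\ref{swap} applied to $y$ would assign the number $1$ to $x_i$. Part (a) would then fail, since the other neighbors of $x_i$ are $v$ and a thin vertex. So $y$ sends at least $1$ to $x_i$, which passes at least $\frac12$ to $v$.

Finally, let $w$ be a poor vertex of type $[2,0]$, so $\mu(w)=-1$. By Lemma~\ref{thread}, no neighbor of $w$ is a loose $2$-vertex, and by Corollary~\ref{big}, none is special. If neither neighbor is poor, then each sends at least $\frac12$ to $w$. If one is poor, it has type $[2,1]$. Applying Lemma~\ref{swap}(a) to it, with $x_i=w$, shows that the other neighbor of $w$ is a $4^+$-vertex or is not loose. That neighbor sends at least $1$ to $w$.

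\medskip
Every vertex ends with nonnegative charge, although the total is negative. This contradiction proves Theorem~\ref{weighted}, and with it Theorem~\ref{main}. \qed

\section{Open Questions}

\begin{itemize}
\item Is $f_7(2)$ equal to $2$ or to $3$? Examples~\ref{ex:mad} and~\ref{ex:planar} show that the value $2$ cannot be reached through maximum average degree alone, or through $FI^2$-partitions.
\item What is the least girth that forces a planar graph to have a \pc{1}? It lies in $\{8,9,10\}$ by~\cite{BFKLSY,CL}.
\item How does the threshold $\theta_k$ change for graphs of large girth, and for the list version of packing coloring introduced in~\cite{CL}?
\end{itemize}

\end{document}
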